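\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rem}{rem}

\begin{document}

\title[Summability with respect to a germ under holomorphic maps]{Descent of asymptotic expansions and summability with respect to an analytic germ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozo Fern\'andez and Sch\"afke introduced asymptotic expansions and summability with respect to an analytic germ $P$. They showed that these properties can be tested after a ramification, or at finitely many points of a blow-up with center of codimension two. We determine all finite families of holomorphic map germs that provide such a test for formal series: each irreducible component of $\{P=0\}$ must be dominated by a component of one of its inverse images. In particular, after any sequence of blow-ups, one point for each irreducible factor of $P$ suffices. We also find the optimal exponent in the estimate for the operator that reduces the theory to one variable.
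\end{abstract}

\maketitle

\section{Introduction}

The divergence of a formal solution of an analytic problem in several variables is often governed by a single function of these variables. When this function is a monomial, a theory of summability was developed by M.~Canalis-Durand, J.~Mozo Fern\'andez and R.~Sch\"afke \cite{CDMS}. The last two authors extended it to an arbitrary germ $P\in\CC\{x_1,\dots,x_d\}$ in \cite{MS}. Since then, Tauberian theorems have been obtained in \cite{CMS}, and the Gevrey order with respect to $P$ of formal solutions of partial differential equations has been studied in \cite{CH,CL}.

The theory of \cite{MS} rests on two groups of results. The first is the construction of an operator $T_\ell$, which extends a function $f$ from each level set $\{P=t\}$ to a fixed polydisk and loses at most a factor $|t|^{-1}$ in doing so \cite[Theorem 4.7]{MS}. The second consists of descent theorems. A series is $P$-asymptotic, $P$-Gevrey or $P$-summable as soon as it has this property after a ramification, or at all points of a certain finite subset $\mathcal Z$ of a blow-up with center of codimension two \cite[Theorems 6.10, 7.10, 7.24, Propositions 6.12, 7.13, 7.26]{MS}. There are analogues for bounded functions \cite[Theorems 6.8, 7.7]{MS}. It is suggested in \cite[Remark 7.11]{MS} that the number of points is sharp. To our knowledge, these results have not been improved; for instance, \cite{CMS} uses the same estimate for $T_\ell$ and argues by induction on the same elementary transformations.

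For convergent series, descent is well understood. By results of A.~Gabrielov \cite{Ga}, P.~Eakin and G.~Harris \cite{EH} and S.~Izumi \cite{I1}, it is governed by the generic rank of the map. J.~Chaumat and A.-M.~Chollet \cite{CC} obtained versions for series whose coefficients satisfy growth conditions. Summability is not a growth condition, and maximal rank is not enough for it.

The purpose of this work is to solve the descent problem for arbitrary maps. Let $\pi_j:(\CC^{n_j},0)\to(\CC^d,0)$ be finitely many holomorphic germs with $P\circ\pi_j\not\equiv0$. Our main result, Theorem \ref{main}, implies the following.

\begin{quote}
\emph{The $(P\circ\pi_j)$-$k$-summability of all the $\hat f\circ\pi_j$ in a direction $\theta$ implies the $P$-$k$-summability of $\hat f$ in that direction, for every formal series $\hat f$, if and only if for each irreducible component $Z_i$ of $\{P=0\}$ some $\pi_j$ maps a component of $\{P\circ\pi_j=0\}$ into $Z_i$ with generic rank $d-1$.}
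\end{quote}

The same is true for $P$-asymptotic series and for $P$-Gevrey series, with no loss in the Gevrey order. The condition also gives descent for functions, which need not be assumed bounded. The maps need not be finite or bimeromorphic, and $P$ may have multiple factors and non-isolated singularities. One consequence is that summability with respect to an irreducible germ is equivalent to the monomial summability of a single series. Another is that the set $\mathcal Z$ of \cite{MS} is minimal for $d=2$, but not in general.

Concerning $T_\ell$, we show that $|t|^{-1}$ can be replaced by $|t|^{-1+1/m}$, where $m$ is the largest multiplicity of an irreducible factor of $P$, and that no extension has a better exponent. Thus there is no loss at all exactly when $P$ is reduced. In \cite{MS}, this was obtained for $P=x_1\cdots x_d$.

The main tool is an operator, holomorphic in $t$ near $t=0$, which reconstructs a function on $\{P=t\}$ from its values near one circle in each $Z_i$. Several ingredients come from elsewhere. The reduction to one variable with coefficients in a Banach space is that of \cite{CDMS,MS}. Extension from a hypersurface by interpolation is classical; see for instance \cite{AM}. Propagation along a connected exceptional set is familiar for the convergence of formal functions \cite{I2}. Here we propagate a maximum principle instead, using deformations of curves of the kind known as sprays \cite{DF}. Gabrielov's theorem is used to show that the coefficients of our series converge.

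The work is organized as follows. Section 2 collects the tools. Section 3 contains the optimal estimate for $T_\ell$ (Theorem \ref{sharp}). In Section 4 we state the reconstruction theorem (Theorem \ref{recon}) and deduce that summability can be tested at smooth points of $\{P=0\}$ (Theorem \ref{local}). The reconstruction theorem is proved in Section 5. Section 6 is devoted to the main theorem, and Section 7 to two examples.

\section{Preliminaries}

\subsection{Notation}
We fix $d\geq2$ and write $x=(x',y)$ with $x'=(x_1,\dots,x_{d-1})$. Vectors carry the maximum norm. The polydisks of radius $\rho$ about the origin are denoted by $D(0;\rho)$, and by $D'(\rho)$ in the space of $x'$. We write $\OO(B)$ and $\OO_b(B)$ for the holomorphic and the bounded holomorphic functions on $B$. The ring of formal power series at a point $z$ is $\hat\OO_z$, and $\hat\OO=\hat\OO_0$. A \emph{holomorphic family} is a holomorphic function of $t$, defined near $0\in\CC$, whose values are bounded linear operators between two Banach spaces.

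Throughout, $P\in\CC\{x\}$ is nonzero and $P(0)=0$. Sectors and $P$-sectors are the sets\footnote{In \cite{MS} the coordinate hyperplanes are removed from $\Pi_P$. This makes no difference for functions that are locally bounded near them. For $P$-sectors we assume $b-a\le2\pi$, as in \cite{MS}.}
\begin{align*}
V(a,b;\sigma)&=\{t: 0<|t|<\sigma,\ a<\arg t<b\},\\
\Pi_P(a,b;R)&=\{x\in D(0;R):P(x)\in V(a,b;\infty)\}.
\end{align*}

\subsection{Weierstrass division}\label{wei}
Let $h$ be a nonzero germ at $0\in\CC^n$. In suitable linear coordinates there are arbitrarily small polydisks $B=B'\times B''\subset\CC^{n-1}\times\CC$ such that, near $\overline B$, $h$ is the product of a function without zeros and a Weierstrass polynomial whose roots over $\overline{B'}$ lie in $B''$. We call them \emph{Weierstrass polydisks} for $h$. Division by the powers of this polynomial can be carried out in $\OO(B)$, and formal division is unique. Hence:
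\begin{itemize}
\item[(W)] if $g\in\OO(B)$ is divisible by $h^N$ as a formal series at $0$, then $g/h^N\in\OO(B)$.
\end{itemize}

After a linear change of coordinates, $P$ is $y$-regular of some order $\mu$. Then
$$P(x)-t=e(t,x)\,W(t,x',y),\qquad W_0:=W(0,\cdot)=q_1^{m_1}\cdots q_r^{m_r},$$
where $e$ is a unit, $W$ is a Weierstrass polynomial of degree $\mu$ in $y$, and the $q_i$ are distinct irreducible Weierstrass polynomials. Let $\Delta(x')$ be $x_1$ times the discriminant of $q_1\cdots q_r$, and let $\Delta_*$ be its homogeneous part of lowest degree. By a preliminary linear change of $x'$ we arrange that $\Delta_*(1,0,\dots,0)\neq0$. We fix $0<c\leq1$ such that
\begin{equation}\label{cone}
\Delta_*(x')\neq0\quad\text{if } x_1\neq0\text{ and } |x_j|\le c|x_1|\text{ for }2\le j\le d-1.
\end{equation}

A sufficiently small polydisk $D=D'\times D''$ is called \emph{adapted} if, for some $\sigma>0$, these functions are holomorphic near $\{|t|\le\sigma\}\times\overline D$, $e$ has no zeros there, and the roots of $W(t,x',\cdot)$ lie in $D''$ for $|t|\le\sigma$, $x'\in\overline{D'}$. Adapted polydisks form a basis of neighborhoods of $0$. Given one, we put
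$$Z_i=\{z\in D:q_i(z)=0\},\qquad Z=\bigcup_i Z_i,\qquad Z^\circ=\{z\in Z:\Delta(z')\ne0\}.$$
The manifold $Z^\circ$ is an unramified covering of $D'\setminus\{\Delta=0\}$ with at most $\mu$ sheets. For small $\rho$, \eqref{cone} shows that $\Delta$ has no zeros on the torus
$$\TT_\rho=\{|x_1|=\rho,\ |x_2|=\dots=|x_{d-1}|=c\rho\}.$$
Thus $K_\rho=\{z\in Z:z'\in\TT_\rho\}$ is a compact subset of $Z^\circ$.

We identify $\CC^\mu$ with the polynomials in $y$ of degree less than $\mu$, and write $\one$ for the constant polynomial $1$. In particular, elements of $\OO(D')^\mu$ are functions of $x$. Let $C(t,x')$ be the matrix of multiplication by $y$ modulo $W(t,x',\cdot)$. Its characteristic polynomial is $W(t,x',\cdot)$. If $g$ is holomorphic near $D\cap\{P=t\}$, put
\begin{equation}\label{interp}
(I_tg)(x')=\frac1{2\pi i}\oint g(x',\eta)\,(\eta-C(t,x'))^{-1}\one\,d\eta,
\end{equation}
where the contour surrounds all roots of $W(t,x',\cdot)$. This is the Hermite interpolation polynomial of $g(x',\cdot)$ at these roots. It is holomorphic in $(t,x')$, and
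\begin{equation}\label{onfibre}
I_tg=g\quad\text{on }D\cap\{P=t\}.
\end{equation}
Taking a fixed circle as contour, we see that $I_t:\OO_b(D)\to\OO_b(D')^\mu$ is a holomorphic family.

For $\Delta(x')\neq0$, let $\delta(x')$ be the minimum of $1$ and the distances between distinct roots of $W_0(x',\cdot)$. For $z=(z',z_d)\in Z^\circ$ we consider the spectral projector
\begin{equation}\label{proj}
E(t,z)=\frac1{2\pi i}\oint_{|\eta-z_d|=\delta(z')/2}(\eta-C(t,z'))^{-1}\,d\eta .
\end{equation}
We use it on the open set of those $(t,z)$ for which each root of $W(t,z',\cdot)$ is at distance less than $\delta(z')/2$ from a root of $W_0(z',\cdot)$. This set contains $\{0\}\times Z^\circ$, and $E$ is holomorphic on it. For $F\in\OO(D')^\mu$ we write $(E_tF)(z)=E(t,z)F(z')$.

\begin{lemma}\label{projlem}
The sum of the $E(t,z)$ over the points $z\in Z^\circ$ above a given $x'$ is the identity. Moreover, $\Delta(z')^\mu E(0,z)\to0$ as $Z^\circ\ni z\to0$.
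\end{lemma}

\begin{proof}
The disks bounded by the circles in \eqref{proj} are disjoint and contain the spectrum. This gives the first statement. On these circles the determinant of $\eta-C(0,z')$ has modulus at least $(\delta/2)^\mu$, and the adjugate matrix is bounded. Hence $\|E(0,z)\|=O(\delta^{1-\mu})$. Since $|\Delta|=O(\delta)$ and $\Delta(0)=0$, the second statement follows.
\end{proof}

\subsection{Classes of series}
The following terminology allows us to treat all cases at once.

\begin{definition}
A \emph{class} $\cC$ assigns to each complex Banach space $\cB$ a vector subspace $\cC(\cB)\subset\cB[[t]]$, in such a way that multiplication by any holomorphic family $L_t:\cB\to\cB'$ maps $\cC(\cB)$ into $\cC(\cB')$.

Let $P(z)=0$. A series in $\hat\OO_z$ is \emph{of class $\cC$ with respect to $P$} if it equals $\hat G(P):=\sum G_nP^n$ for some neighborhood $B$ of $z$ and some $\hat G=\sum G_nt^n\in\cC(\OO_b(B))$.
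\end{definition}

All formal series form a class. So do the $s$-Gevrey series, defined by $\|G_n\|\le KA^n\Gamma(1+sn)$. So do the series that are $k$-summable in a direction $\theta$, that is, the $1/k$-Gevrey asymptotic expansions of functions on a sector of opening greater than $\pi/k$ bisected by $\theta$; see \cite{Ba}. For $z=0$, these three classes give respectively the \emph{$P$-asymptotic} series, the \emph{$P$-$s$-Gevrey} series and the series that are \emph{$P$-$k$-summable in the direction $\theta$} \cite[4.10, 4.11, 7.5, 7.22]{MS}. By allowing sectors on the Riemann surface of the logarithm, we include all $k>0$.

Similarly, $f\in\OO(\Pi_P(a,b;R))$ has a $P$-asymptotic (resp.\ $P$-$s$-Gevrey asymptotic) expansion if and only if $f(x)=G(P(x))(x)$ for small $x$, where $G:V(a,b;\sigma)\to\OO_b(D(0;\rho))$ is holomorphic and has an asymptotic (resp.\ $s$-Gevrey asymptotic) expansion $\hat G$ \cite[4.3, 4.9, 7.1, 7.3]{MS}. The expansion of $f$ is then $\hat G(P)$.

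If $D$ is adapted and $\hat f=\hat G(P)$ with $\hat G\in\OO_b(D)[[t]]$, we say that $\hat f$ is \emph{defined on $D$}. Then $\sum G_nP^n$ defines a series $\hat f_z\in\hat\OO_z$ at each $z\in Z$. It does not depend on the choice of $\hat G$, by (W) applied to partial sums.

\subsection{Gabrielov's theorem}
Let $\varphi:(\CC^n,0)\to(Z_i,0)$ be a holomorphic germ of generic rank $d-1=\dim Z_i$. As $Z_i$ is irreducible, Gabrielov's theorem on strong injectivity applies: \emph{if $\hat g\in\hat\OO$ and $\hat g\circ\varphi$ converges, then $\hat g$ is congruent modulo $q_i$ to a convergent series.} See \cite[Theorem 5.5]{Ga}, \cite[Theorem 1]{I1} or \cite[Theorem 1.6]{BCR}. We need a uniform radius of convergence.

\begin{lemma}\label{gab}
For each connected neighborhood $B$ of $0\in\CC^n$ there is $\rho>0$ with the following property. If $\hat g\in\hat\OO$ and $\hat g\circ\varphi\in\OO(B)$, then the Weierstrass remainder of $\hat g$ modulo $q_i$ has its coefficients in $\OO(D'(\rho))$.
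\end{lemma}

\begin{proof}
Write remainders as $\hat p=\sum p_\alpha x'^\alpha$ with $p_\alpha\in\CC^{\deg q_i}$. The pairs $(\hat p,h)$ with $h\in\OO(B)$ and $\hat p\circ\varphi=h$ form a Fr\'echet space, for coefficientwise convergence of $\hat p$ and compact convergence of $h$. By Gabrielov's theorem, it is the union of the closed, convex, balanced sets $\{|p_\alpha|\le N^{|\alpha|+1}\text{ for all }\alpha\}$, $N\geq1$. By Baire's theorem one of them is a neighborhood of $0$, and hence absorbs every element. We take $\rho=1/N$ for the corresponding $N$.
\end{proof}

\section{The optimal estimate for the operator $T_\ell$}

An injective linear form $\ell:\mathbb N^d\to\RR_+$ orders the monomials in the original coordinates. Call a series \emph{$\ell$-reduced} if none of its monomials is divisible by the smallest monomial of $P$. By \cite[Lemma 2.6]{MS}, there are arbitrarily small polydisks $B$ and bounded operators $\mathcal Q,\mathcal R$ on $\OO_b(B)$ such that $g=P\,\mathcal Qg+\mathcal Rg$ and $\mathcal Rg$ is $\ell$-reduced. For $f$ holomorphic on $\Pi=\Pi_P(a,b;R)$, the function $T_\ell f$ of \cite[Theorem 4.7]{MS} is the unique holomorphic function on $V(a,b;\sigma)\times D(0;\rho)$, with $\sigma,\rho$ small, which is $\ell$-reduced for each $t$ and satisfies $(T_\ell f)(P(x),x)=f(x)$.

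\begin{theorem}\label{sharp}
Let $m=\max_i m_i$ and let $R$ be small.
\begin{enumerate}
\item There are $\rho,\sigma,L>0$ such that, for all $f\in\OO(\Pi)$ and $t\in V(a,b;\sigma)$,
$$\sup_{|x|<\rho}|(T_\ell f)(t,x)|\le L\,|t|^{-1+1/m}\sup_{\Pi\cap\{P=t\}}|f|.$$
\item There is $f\in\OO_b(\Pi)$ with the following property. For each $0<\rho\le R$ there is $\kappa>0$ such that, for all small $t\in V(a,b;\infty)$, every $F\in\OO(D(0;\rho))$ which equals $f$ on $\{P=t\}$ satisfies $\sup|F|\ge\kappa|t|^{-1+1/m}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Take an adapted polydisk contained in $D(0;R)$, and a small $\rho_1$. Near a point of $K_{\rho_1}\cap Z_i$, the functions $P$ and $\partial_yP$ are units times $q_i^{m_i}$ and $q_i^{m_i-1}$. On $\{P=t\}$ we have $\partial_yP=e\,\partial_yW$. By compactness there is $\kappa_1>0$ such that
$$|\partial_yW(t,x',\eta)|\ge\kappa_1|t|^{1-1/m}$$
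for small $t\neq0$, all $x'\in\TT_{\rho_1}$ and all roots $\eta$ of $W(t,x',\cdot)$. These roots are therefore simple, and Lagrange's formula reads
$$(I_tf)(x')=\sum_\eta\frac{f(x',\eta)}{\partial_yW(t,x',\eta)}\cdot\frac{W(t,x',y)}{y-\eta}.$$
So $I_tf$ satisfies an estimate of the required form on $\TT_{\rho_1}$. Being holomorphic on $D'$, it satisfies it on the polydisk with distinguished boundary $\TT_{\rho_1}$.

Now restrict $I_tf$ to a small polydisk $B$ as above. For $|t|\,\|\mathcal Q\|\le1/2$, put $g_t=(1-t\mathcal Q)^{-1}I_tf$. Then $I_tf=(P-t)\mathcal Qg_t+\mathcal Rg_t$. By \eqref{onfibre} and uniqueness, $(T_\ell f)(t,\cdot)=\mathcal Rg_t$. Its norm is at most $2\|\mathcal R\|\,\|I_tf\|$.

(2) Let $q=q_1\cdots q_r$ and $f=q^{m-1}/P^{1-1/m}$, with $a<\arg P<b$. As $P$ divides $q^m$, $f$ is bounded. Choose $i$ with $m_i=m$, a point $z\in Z_i\cap Z^\circ\cap D(0;\rho)$, and a small circle about $z_d$. For small $t\ne0$ the zeros of $P(z',\cdot)-t$ inside this circle are simple, and $t^{1-1/m}F=q^{m-1}$ at each of them. Therefore
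$$t^{1-1/m}\oint\frac{F(z',\eta)}{P(z',\eta)-t}\,d\eta=\oint\frac{q(z',\eta)^{m-1}}{P(z',\eta)-t}\,d\eta.$$
The right hand side has a nonzero limit as $t\to0$, because $(q^{m-1}/P)(z',\cdot)$ has a simple pole at $z_d$. The integral on the left is $O(\sup|F|)$.
\end{proof}

\begin{remark}
The proof of (1) also gives the existence of $T_\ell f$ without monomialization. For $P=x_1^2x_2$, the factor $|t|^{-1/2}$ agrees with S.~Kamimoto's example \cite[Example 3.10]{MS}.
\end{remark}

\section{A criterion at smooth points}

In this section and the next, $D$ is a fixed adapted polydisk. We write $\ell^\infty(U)$ for the Banach space of all bounded maps $U\to\CC^\mu$.

\begin{definition}
A \emph{test disk} in $Z_i$ is a map $\gamma$ with values in $Z_i$, holomorphic near $\{|\zeta|\le1\}$, such that $\gamma(0)=0$ and $\gamma(\zeta)\in Z^\circ$ for $\zeta\ne0$. A \emph{test set} is a set $\Sigma=\bigcup_{i=1}^r\gamma_i(\{|\zeta|=1\})$, where $\gamma_i$ is a test disk in $Z_i$.
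\end{definition}

By Lemma \ref{projlem}, $F$ can be recovered from $E_tF$ if the latter is known on all sheets of $Z^\circ$. The next theorem shows that a neighborhood of a test set is enough.

\begin{theorem}\label{recon}
Let $U$ be a relatively compact open subset of $Z^\circ$ containing a test set. There are $\rho_0,\sigma>0$ and a holomorphic family $L_t:\ell^\infty(U)\to\OO_b(D'(\rho_0))^\mu$ such that
$$L_t\bigl(E_tF|_U\bigr)=F|_{D'(\rho_0)}\qquad\text{for all }F\in\OO(D')^\mu,\ |t|<\sigma.$$
\end{theorem}

The proof is postponed to Section 5. In order to apply the theorem, we note that $E_tI_tg$ is computed locally. Let $z\in Z^\circ$ and let $N\subset D$ be a neighborhood of $z$. Fix a sufficiently small circle about $z_d$. For small $t$, and for $w$ in a small neighborhood $U_z$ of $z$ in $Z^\circ$, it surrounds the same roots as the circle defining $E(t,w)$. Integrating over it, we put
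\begin{equation}\label{Lambda}
(\Lambda_tg)(w)=\frac1{2\pi i}\oint g(w',\eta)\,(\eta-C(t,w'))^{-1}\one\,d\eta,\qquad g\in\OO(N).
\end{equation}
This gives a holomorphic family $\Lambda_t:\OO_b(N)\to\ell^\infty(U_z)$, and
\begin{equation}\label{Lprop}
E_tI_tg|_{U_z}=\Lambda_tg\quad(g\in\OO(D)),\qquad \Lambda_t(Pg)=t\,\Lambda_tg\quad(g\in\OO(N)).
\end{equation}
The first identity is the multiplicativity of the functional calculus. The second holds because $(P(w',\eta)-t)(\eta-C(t,w'))^{-1}$ is $e$ times the adjugate matrix, and so is holomorphic in $\eta$.

\begin{theorem}\label{local}
Let $\cC$ be a class, $\hat f$ a $P$-asymptotic series defined on $D$, and $\Sigma$ a test set. If $\hat f_z$ is of class $\cC$ with respect to $P$ for each $z\in\Sigma$, then so is $\hat f$.
\end{theorem}

\begin{proof}
Write $\hat f=\hat G(P)$ with $\hat G\in\OO_b(D)[[t]]$, and consider the product $\hat F=I_t\hat G\in\OO_b(D')^\mu[[t]]$. By \eqref{onfibre}, applied to each $G_n$, we have $\hat F(P)=\hat f$.

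Let $z\in\Sigma$ and $\hat f_z=\hat H(P)$ with $\hat H\in\cC(\OO_b(N))$. We may assume that $N\subset D$ is a Weierstrass polydisk for $P$ at $z$. By (W), for each $\nu$ there is $g_\nu\in\OO(N)$ with $\sum_{n<\nu}(G_n-H_n)P^n=P^\nu g_\nu$. Then \eqref{Lprop} gives
$$\sum_{n<\nu}t^n\Lambda_t(G_n-H_n)=t^\nu\Lambda_tg_\nu .$$
Hence $E_t\hat F|_{U_z}=\Lambda_t\hat G=\Lambda_t\hat H$, and this series belongs to $\cC(\ell^\infty(U_z))$.

Finitely many $U_z$ cover $\Sigma$. Let $U$ be their union, and partition it into subsets of the $U_z$. Restriction to a subset and extension by zero are bounded operators, so $E_t\hat F|_U\in\cC(\ell^\infty(U))$. Theorem \ref{recon}, applied to each coefficient of $\hat F$, yields
$$\hat F|_{D'(\rho_0)}=L_t(E_t\hat F|_U)\in\cC\bigl(\OO_b(D'(\rho_0))^\mu\bigr).$$
As $\hat F(P)=\hat f$, this proves the theorem.
\end{proof}

\begin{remark}
The circles cannot be replaced by points. Let $d=2$, $P=y$, $x_0\neq0$ and $\hat f=\sum n!^n(1-x_1/x_0)^{\nu_n}y^n$. If the integers $\nu_n$ grow fast enough, then $\hat f_{(x_0,0)}$ converges. However, $\hat f$ is not $P$-$s$-Gevrey for any $s$.
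\end{remark}

\section{Proof of Theorem \ref{recon}}

For $t\neq0$, the function $E_tF$ is not defined near $Z\setminus Z^\circ$. We therefore look for a maximum principle on compact subsets of $Z^\circ$, whose only error term comes from points arbitrarily close to the origin. That term will then be absorbed by a Neumann series. We begin with a standard deformation lemma, cf.\ \cite{DF}.

\begin{lemma}\label{spray}
Let $M$ be a complex manifold of dimension $n$ and $S\subset M$ a closed analytic subset. Let $\psi:X\to M$ be a holomorphic map from a connected noncompact Riemann surface, $Y\subset X$ a relatively compact open set, and $\xi\in Y$ a point with $\psi(\xi)\notin S$. Then there is a map $(\lambda,\zeta)\mapsto\psi_\lambda(\zeta)\in M$, holomorphic near $\{0\}\times\overline Y\subset\CC^n\times X$, such that $\psi_0=\psi$, the map $\lambda\mapsto\psi_\lambda(\xi)$ is locally biholomorphic at $0$, and $\psi_\lambda(\overline Y)\cap S\subset\psi(\overline Y)$.
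\end{lemma}

\begin{proof}
The graph of $\psi$ is a Stein submanifold of $X\times M$. By Siu's theorem \cite{Si}, it has a Stein neighborhood. By Cartan's Theorem A, there are $n$ holomorphic vector fields on this neighborhood which are tangent to the fibers $\{\zeta\}\times M$, vanish on $X\times S$, and are independent at $(\xi,\psi(\xi))$. Define $\psi_\lambda$ by applying their flows, with times $\lambda_1,\dots,\lambda_n$, to the graph. The flows fix the points of $X\times S$, and hence carry no other point into this set.
\end{proof}

For $A\subset Z$ and $\varepsilon>0$, put $A_\varepsilon=A\cap\{|z'|\ge\varepsilon\}$ and $A^\varepsilon=A\cap\{|z'|=\varepsilon\}$.

\begin{lemma}\label{maxp}
Let $U$ be as in Theorem \ref{recon}. There are a small $\rho>0$ and a compact set $A$ with $K_\rho\subset A\subset Z^\circ\cup\{0\}$ such that, for each $\varepsilon>0$ and each $g$ holomorphic near $A_\varepsilon$ in $Z^\circ$,
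\begin{equation}\label{mp}
\sup_{A_\varepsilon}|g|\le\max\Bigl(\sup_{A_\varepsilon\cap U}|g|,\ \sup_{A^\varepsilon}|g|\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Property \eqref{mp} is stable under finite unions. It is thus enough to find, for each $i$, such a set containing $K_\rho\cap Z_i$ for all small $\rho$. Let $\gamma$ be a test disk in $Z_i$ with boundary in $U$.

\emph{Step 1: a resolution.} We resolve $Z_i$ and principalize the ideal $\Delta\cdot(x_1,\dots,x_{d-1})$ by Hironaka's theorem; see \cite{BM}. This gives a finite composition of blow-ups $\beta:M\to Z_i$, biholomorphic over $Z_i\cap Z^\circ$, with $M$ smooth and with the following properties.
\begin{itemize}
\item[(a)] The zero set of $\Delta\circ\beta$ is a divisor with normal crossings. The fiber $M_0=\beta^{-1}(0)$ is a union of components of this divisor, which are projective varieties. We denote by $S$ the union of the other components.
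\item[(b)] The direction $[x'\circ\beta]$ extends to a holomorphic map $M\to\mathbb P^{d-2}$.
\end{itemize}
The fiber $M_0$ is connected, because the germ $Z_i$ is irreducible. The disk $\gamma$ lifts to a disk $\tilde\gamma$ in $M$, which can meet $S$ only for $\zeta=0$. If it does, blowing up $\tilde\gamma(0)$ preserves (a) and (b) and lowers the intersection multiplicity of $\tilde\gamma$ with $S$. We may therefore assume that $\tilde\gamma$ does not meet $S$.

We identify $M\setminus(M_0\cup S)$ with $Z_i\cap Z^\circ$ and use the notation $A_\varepsilon,A^\varepsilon$ in $M$ as well. Call a compact set $A\subset M$ \emph{controlled} if $A\cap S\subset M_0$ and \eqref{mp} holds for all $\varepsilon$ and $g$. Let $\Omega$ be the union of the interiors of the controlled sets. Each compact subset of $\Omega$ lies in the interior of a single controlled set.

\emph{Step 2: attaching curves.} Let $\psi,Y,\xi$ be as in Lemma \ref{spray}, and suppose that
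$$\psi(\partial Y)\subset U\cup\operatorname{int}A,\qquad \psi(\overline Y)\cap S\subset M_0,$$
where $A$ is controlled (possibly empty). We claim that $\psi(\xi)\in\Omega$.

For small $\lambda_0>0$, consider the compact set $\tilde A=A\cup\bigcup_{|\lambda|\le\lambda_0}\psi_\lambda(\overline Y)$. It is a neighborhood of $\psi(\xi)$, it satisfies $\tilde A\cap S\subset M_0$, and $\psi_\lambda(\partial Y)\subset U\cup A$ for $|\lambda|\le\lambda_0$. Let $g$ be holomorphic near $\tilde A_\varepsilon$, and let $\kappa$ be the right hand side of \eqref{mp} for $\tilde A$. Then $|g|\le\kappa$ on $A_\varepsilon$, since $A$ is controlled. The function $g\circ\psi_\lambda$ is holomorphic near the closure of the open set
$$\{\zeta\in Y:\ |x'(\beta(\psi_\lambda(\zeta)))|>\varepsilon\},$$
and $\psi_\lambda$ maps the boundary of this set into $\tilde A^\varepsilon\cup(\tilde A_\varepsilon\cap U)\cup A_\varepsilon$. By the maximum principle, $|g|\le\kappa$ on all of $\tilde A_\varepsilon$. So $\tilde A$ is controlled, and the claim follows.

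\emph{Step 3: $M_0\setminus S\subset\Omega$.} Step 2, applied to $\tilde\gamma$ with $A=\emptyset$ and $\xi=0$, shows that $\Omega$ meets $M_0$. Suppose that a component $M_1$ of $M_0$ contains a point $p\in\Omega$, and let $p'\in M_1\setminus S$, $p'\neq p$. Any two points of an irreducible projective variety lie on an irreducible curve in it \cite[\S6]{Mu}. Let $\psi:\overline X\to M_1$ be the normalization of such a curve, with $\psi(\xi_0)=p$ and $\psi(\xi)=p'$. Apply Step 2 with $X=\overline X\setminus\{\xi_0\}$, with a controlled neighborhood $A$ of $p$, and with $Y$ the complement of a small closed disk about $\xi_0$. We obtain $p'\in\Omega$. Thus $M_1\setminus S\subset\Omega$.

Because of the normal crossings, two components of $M_0$ that meet have a common point outside $S$. As $M_0$ is connected, the inclusion follows.

\emph{Step 4: the tori.} The accumulation points of the sets $\beta^{-1}(K_\rho)$, as $\rho\to0$, form a compact subset of $M_0$. By (b) and \eqref{cone}, $\Delta_*$ does not vanish at their directions. On the other hand, a point of $S\cap M_0$ is a limit of points where $\Delta=0$ and $x'\neq0$, so $\Delta_*$ vanishes at its direction. The accumulation set is therefore contained in $M_0\setminus S$, and hence in the interior of a controlled set $A$. Since $\beta$ is proper, $\beta^{-1}(K_\rho)\subset A$ for all small $\rho$. The set $\beta(A)$ has the required properties.
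\end{proof}

\begin{proof}[Proof of Theorem \ref{recon}]
Fix $A$ and $\rho$ as in Lemma \ref{maxp}, and put $\boldsymbol\rho=(\rho,c\rho,\dots,c\rho)$ and $\rho_0=c\rho/2$. Let $\mathcal H$ be the space of series $F=\sum F_\alpha x'^\alpha$, $F_\alpha\in\CC^\mu$, with finite norm $\|F\|=\sup_\alpha|F_\alpha|\boldsymbol\rho^\alpha$. It contains $\OO(D')^\mu$, and
\begin{equation}\label{eval}
|F(x')|\le2^{d-1}\|F\|\qquad\text{for }|x'|\le\rho_0.
\end{equation}
For a continuous map $g:K_\rho\to\CC^\mu$, define $\Phi g\in\mathcal H$ by
$$(\Phi g)_\alpha=\frac1{(2\pi i)^{d-1}}\int_{\TT_\rho}\Bigl(\sum_{z\in Z,\ z'=x'}g(z)\Bigr)\,x'^{-\alpha}\,\frac{dx_1\cdots dx_{d-1}}{x_1\cdots x_{d-1}}.$$
Then $\|\Phi g\|\le\mu\sup|g|$. By Lemma \ref{projlem}, $\Phi(E_tF)=F$ for $F\in\OO(D')^\mu$ and small $t$.

The constant $C_0=\mu/\min_{\TT_\rho}|\Delta|^\mu$ depends only on $\rho$. By Lemma \ref{projlem}, we can choose $0<\varepsilon<\rho_0$ such that
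\begin{equation}\label{small}
2^{d-1}C_0\sup_{z\in A^\varepsilon}\|\Delta(z')^\mu E(0,z)\|\le\tfrac14 .
\end{equation}
If $g$ is holomorphic near $A_\varepsilon$ with values in $\CC^\mu$, then \eqref{mp}, applied to the components of $\Delta^\mu g$, gives
$$\|\Phi g\|\le C_0\max\Bigl(\sup_{A_\varepsilon\cap U}|\Delta^\mu g|,\ \sup_{A^\varepsilon}|\Delta^\mu g|\Bigr).$$
Thus $(\Delta^\mu g|_{A_\varepsilon\cap U},\Delta^\mu g|_{A^\varepsilon})\mapsto\Phi g$ is a well defined linear map, of norm at most $C_0$, on a subspace of $\ell^\infty(A_\varepsilon\cap U)\times\ell^\infty(A^\varepsilon)$. The space $\mathcal H$ is isometric to the space of bounded sequences. Applying the Hahn--Banach theorem to each coordinate, we extend this map to the whole product without increasing its norm. We obtain operators $\Phi_1,\Phi_2$ with values in $\mathcal H$, of norm at most $C_0$, such that
\begin{equation}\label{split}
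\Phi g=\Phi_1(\Delta^\mu g|_{A_\varepsilon\cap U})+\Phi_2(\Delta^\mu g|_{A^\varepsilon}).
\end{equation}

The set $A_\varepsilon\cup\overline U$ is compact in $Z^\circ$, so $E(t,\cdot)$ is holomorphic near it for small $t$. The formula $\Psi_tF=\Phi_2(\Delta^\mu E_tF|_{A^\varepsilon})$ defines a holomorphic family $\mathcal H\to\mathcal H$. By \eqref{eval} and \eqref{small}, $\|\Psi_0\|\le1/4$. Hence $\|\Psi_t\|\le1/2$ for $|t|<\sigma$, if $\sigma$ is small. For $F\in\OO(D')^\mu$, equation \eqref{split} with $g=E_tF$ becomes
$$F=\Phi_1(\Delta^\mu E_tF|_{A_\varepsilon\cap U})+\Psi_tF.$$
It remains to define $L_tg$ as the restriction to $D'(\rho_0)$ of $(1-\Psi_t)^{-1}\Phi_1(\Delta^\mu g|_{A_\varepsilon\cap U})$.
\end{proof}

\section{Behaviour under holomorphic maps}

\subsection{The main theorem}
We consider holomorphic germs $\pi_j:(\CC^{n_j},0)\to(\CC^d,0)$, $j=1,\dots,l$, such that $Q_j=P\circ\pi_j\not\equiv0$.

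\begin{definition}
The germ $\pi_j$ \emph{dominates} $Z_i$ if there is an irreducible component $Y$ of the germ $\{Q_j=0\}$ such that $\pi_j(Y)\subset Z_i$ and $\pi_j|_Y$ has generic rank $d-1$. The family $(\pi_j)$ is \emph{$P$-dominant} if each $Z_i$ is dominated by some $\pi_j$.
\end{definition}

\begin{theorem}\label{main}
Suppose that $(\pi_j)$ is $P$-dominant.
\begin{enumerate}
\item Let $\cC$ be a class. A series $\hat f\in\hat\OO$ is of class $\cC$ with respect to $P$ if and only if each $\hat f\circ\pi_j$ is of class $\cC$ with respect to $Q_j$. This applies in particular to $P$-asymptotic series, to $P$-$s$-Gevrey series, and to $P$-$k$-summability in a direction.
\item A function $f\in\OO(\Pi_P(a,b;R))$ has a $P$-asymptotic (resp.\ $P$-$s$-Gevrey asymptotic) expansion if and only if each $f\circ\pi_j$ has a $Q_j$-asymptotic (resp.\ $Q_j$-$s$-Gevrey asymptotic) expansion on some $\Pi_{Q_j}(a,b;R_j)$.
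\end{enumerate}
Suppose, on the contrary, that $(\pi_j)$ is not $P$-dominant.
\begin{enumerate}
\item[(3)] For each $k>0$ and $\theta\in\RR$ there is $\hat f\in\hat\OO$ which is not even a $P$-asymptotic series, although each $\hat f\circ\pi_j$ is $Q_j$-$k$-summable in the direction $\theta$.
\end{enumerate}
\end{theorem}

Summable series are Gevrey, and Gevrey series are asymptotic. So $P$-dominance is necessary and sufficient for the descent of each of the three properties named in (1). Moreover, under this condition the singular directions of $\hat f$ are exactly those of the series $\hat f\circ\pi_j$ taken together. Hence $k$-summability in all but finitely many directions also descends. Before the proof, we note a consequence.

\begin{corollary}\label{modif}
Let $\beta$ be a proper modification of a neighborhood of $0\in\CC^d$ with smooth source, and let $\mathcal Z\subset\beta^{-1}(0)$ be finite. Each of the three properties can be tested on the germs of $\beta$ at the points of $\mathcal Z$ if and only if $\mathcal Z$ meets the strict transform of every $Z_i$.

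In particular, there are $r$ germs $\pi_i:(\CC^d,0)\to(\CC^d,0)$ such that each $P\circ\pi_i$ is a monomial, and such that $\hat f$ is $P$-$k$-summable in a direction if and only if each $\hat f\circ\pi_i$ is $k$-summable in that monomial and that direction.
\end{corollary}

\begin{proof}
The map $\beta$ is biholomorphic over the complement of a set of codimension at least two. So its germ at $p$ dominates $Z_i$ exactly when $p$ lies on the strict transform of $Z_i$. For the second statement, take an embedded resolution of $\{P=0\}$ and one point over $0$ on each strict transform, and absorb the unit into a coordinate.
\end{proof}

\subsection{Sufficiency}
Composition with a holomorphic germ is a bounded operator between suitable spaces $\OO_b$. This proves the ``only if'' parts of (1) and (2). It also allows us to compose the $\pi_j$ with further maps when proving the converses.

Suppose that $\pi_j$ dominates $Z_i$ by means of $Y$, and put $n=n_j$. A resolution of $Y$ provides a germ $\omega:(\CC^{n-1},0)\to(Y,0)$ of generic rank $n-1$. Choose $w_0\in\CC^n$ with $Q_j(vw_0)\not\equiv0$, and put $\pi(u,v)=\pi_j(\omega(u)+vw_0)$. Then
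\begin{equation}\label{prep}
P\circ\pi\not\equiv0,\qquad \varphi=\pi(\cdot,0)\text{ maps into }Z_i\text{ with generic rank }d-1.
\end{equation}
We may thus assume that the family consists of one map $\pi$ satisfying \eqref{prep} for each $i$.

\begin{lemma}\label{trace}
Let $\pi$ satisfy \eqref{prep}, let $D$ be adapted, and let $B$ be a neighborhood of $0$ with $\pi(B)\subset D$. There is a test disk in $Z_i$ such that each point $z$ of its boundary has a neighborhood $N$ and a linear map $\mathcal S:\OO(B)\to\OO(N)$ with the following property: for each $x\in N$, $(\mathcal Sg)(x)$ is the mean of the values of $g$ at finitely many points of $\pi^{-1}(x)$, independent of $g$. In particular, $\pi$ has generic rank $d$.
\end{lemma}

\begin{proof}
Write $q_i\circ\pi=v^ph(u,v)$ with $p\geq1$ and $h(u,0)\not\equiv0$. Since $\varphi$ has generic rank $d-1$, the function $\Delta(\varphi(u)')$ is not identically zero, and neither is some minor of order $d-1$ of the Jacobian matrix of $u\mapsto\varphi(u)'$. Choose a small $u_0$, on a generic line, such that $(\zeta u_0,0)\in B$ and none of these three functions vanishes at $\zeta u_0$ for $0<|\zeta|\le2$. Then $\gamma(\zeta)=\varphi(\zeta u_0)$ is a test disk.

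Let $|\zeta|=1$. At $z=\gamma(\zeta)$, the functions $(x',q_i)$ are local coordinates. At $(\zeta u_0,0)$, the functions $\xi=x'\circ\pi$ and $\tau=vh^{1/p}$ have independent differentials. Complete them to coordinates $(\xi,\tau,\xi^*)$, with $\xi^*=0$ at this point. In these coordinates $\pi(\xi,\tau,\xi^*)=(\xi,\tau^p)$, and we put
$$(\mathcal Sg)(\xi,\eta)=\frac1p\sum_{\tau^p=\eta}g(\xi,\tau,0),$$
counting roots with multiplicity.
\end{proof}

Note that $\mathcal S:\OO_b(B)\to\OO_b(N)$ is bounded, that $\mathcal S1=1$, and that $\mathcal S((h\circ\pi)g)=h\,\mathcal Sg$ for $h\in\OO(D)$. We now treat the class of all series.

\begin{proposition}\label{asym}
If $\hat f\circ\pi$ is a $(P\circ\pi)$-asymptotic series for each map $\pi$ of the family, then $\hat f$ is a $P$-asymptotic series.
\end{proposition}

\begin{proof}
Fix $i$ and the corresponding $\pi$. Let $J\not\equiv0$ be a minor of order $d$ of its Jacobian matrix. By Cramer's rule there is a holomorphic vector field $X$ such that
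\begin{equation}\label{cramer}
J\cdot(\partial_y\hat g)\circ\pi=X(\hat g\circ\pi)\qquad\text{for all }\hat g\in\hat\OO.
\end{equation}
Let $J_0(u)$ be the first nonzero coefficient of $J$ as a series in $v$. Since $v$ divides $P\circ\pi$, the hypothesis gives $\hat f\circ\pi\in\mathcal A:=\OO(B_0)[[v]]$ for a small Weierstrass polydisk $B_0$ for $J_0$. We may assume that $J$ and the coefficients of $X$ belong to $\mathcal A$.

If $\hat h$ is a formal series with $J\hat h\in\mathcal A$, then $\hat h\in\mathcal A$. Indeed, (W) applies successively to its coefficients in $v$. Using \eqref{cramer}, we obtain by induction that $(\partial_y^\nu\hat f)\circ\pi\in\mathcal A$ for all $\nu$. In particular $(\partial_y^\nu\hat f)\circ\varphi\in\OO(B_0)$. By Lemma \ref{gab}, there is a small $\rho>0$ such that, \emph{for all $i$ and $\nu$}, the remainder $p_{i,\nu}$ of $\partial_y^\nu\hat f$ modulo $q_i$ has its coefficients in $\OO(D'(\rho))$.

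Let $R_n\in\CC[[x']][y]$ be the remainder of $\hat f$ modulo $W_0^n$. Consider the linear map that sends a polynomial $R$ of degree less than $n\mu$ to the remainders of $\partial_y^\nu R$ modulo $q_i$, for $1\le i\le r$ and $0\le\nu<nm_i$. It is given by a square matrix $\Theta_n(x')$ of size $n\mu$, holomorphic on $D'(\rho)$, and $\Theta_nR_n=(p_{i,\nu})$. Where $\Delta(x')\neq0$, a polynomial in the kernel has $n\mu$ zeros counted with multiplicity, so $\det\Theta_n(x')\neq0$.

Let $B'$ be a Weierstrass polydisk for $\Delta$, relatively compact in $D'(\rho)$. By the Nullstellensatz, $\det\Theta_n$ divides a power of $\Delta$ in $\OO(B')$. So the product of $R_n$ by a power of $\Delta$ has its coefficients in $\OO(B')$. By (W), $R_n\in\OO(B')[y]$, where $B'$ does not depend on $n$.

Finally, $R_{n+1}-R_n$ is divisible by the monic polynomial $W_0^n$. The functions $G_n=(R_{n+1}-R_n)/P^n$ are therefore holomorphic and bounded on a common neighborhood of $0$, and $\hat f=\sum G_nP^n$.
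\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (1) and (2)]
(1) By Proposition \ref{asym}, $\hat f=\hat G(P)$ is defined on some adapted polydisk $D$. Fix $i$ and the corresponding $\pi$, and put $Q=P\circ\pi$. We have $\hat f\circ\pi=\hat H(Q)$ with $\hat H\in\cC(\OO_b(B))$, where $B$ is a Weierstrass polydisk for $Q$ and $\pi(B)\subset D$. By (W), for each $\nu$ there is $g_\nu\in\OO(B)$ such that
$$\sum_{n<\nu}(G_n\circ\pi-H_n)Q^n=Q^\nu g_\nu .$$
Let $z$ be a boundary point of the test disk of Lemma \ref{trace}. Applying $\mathcal S$, we find $\sum_{n<\nu}(G_n-\mathcal SH_n)P^n=P^\nu\mathcal Sg_\nu$ near $z$. Hence $\hat f_z=(\mathcal S\hat H)(P)$ is of class $\cC$. As this holds for each $i$, Theorem \ref{local} applies.

(2) Choose an adapted $D\subset D(0;R)$. For small $t$ in the sector, \eqref{interp} defines $I_tf\in\OO(D')^\mu$. With $\pi$ and $Q$ as above, we have $f(\pi(w))=H(Q(w))(w)$ for $w\in B$ with $Q(w)$ in the sector. Here $B$ is small, and $H:V(a,b;\sigma)\to\OO_b(B)$ has an expansion of the kind considered.

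Let $z,N,\mathcal S$ be as in Lemma \ref{trace}. Then $\mathcal SH(t)=f$ on $N\cap\{P=t\}$. If $N$ is small, $\partial_yP$ has no zeros in $N\setminus Z$. So for $t\neq0$ the roots surrounded by the circle in \eqref{Lambda} are simple, and the residues depend only on the values at these roots. Therefore
$$E_tI_tf|_{U_z}=\Lambda_t\mathcal SH(t).$$
Holomorphic families preserve the existence of asymptotic and of $s$-Gevrey asymptotic expansions. Patching as in the proof of Theorem \ref{local}, we see that $E_tI_tf|_U$ has such an expansion in $\ell^\infty(U)$, for a neighborhood $U$ of a test set. The same is then true of $I_tf|_{D'(\rho_0)}=L_t(E_tI_tf|_U)$. We conclude by \eqref{onfibre}.
\end{proof}

\subsection{Necessity}
Suppose that no $\pi_j$ dominates $Z_1$. A difficulty is that the image of a map of small rank need not lie in a proper analytic subset, as Osgood's example shows. In the spirit of Gabrielov's example (see \cite{BCR} for both), we use functions that are small on this image rather than zero. We fix small Weierstrass polydisks $B_j$ for the $Q_j$, with $\pi_j(\overline{B_j})\subset D$.

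\begin{lemma}\label{peak}
For all $\rho,\varepsilon>0$ there are $z\in Z_1$ with $|z'|<\rho$, and $h\in\OO(D')[y]$ with $h(0)=0$ and $h(z)=1$, such that for each $j$
$$h\circ\pi_j=h_j+Q_jh_j^*,\qquad h_j,h_j^*\in\OO_b(B_j),\quad\|h_j\|\le\varepsilon.$$
\end{lemma}

\begin{proof}
Let $K\subset\CC^{d-1}$ be the union of the compact sets $(x'\circ\pi_j)(Y\cap\overline{B_j})$, over all $j$ and all components $Y$ of $\{Q_j=0\}$ that are mapped into $Z_1$. These maps have rank at most $d-2$. So $K$ lies in a countable union of complex submanifolds of dimension at most $d-2$ \cite{Ch}, and is pluripolar. Its polynomial hull is then pluripolar too \cite{Kl}, and has empty interior.

Choose $z\in Z_1\cap Z^\circ$ with $|z'|<\rho$ and $z'$ outside this hull. There is a polynomial $p(x')$ with $p(z')=1$ and $\sup_K|p|<1$. The function $g=x_1q_2\cdots q_r$ does not vanish at $z$. It vanishes at $0$ and on the images of all the other components of the sets $\{Q_j=0\}$. Hence, for large $\nu$, the function $\tilde h=p^\nu g/g(z)$ satisfies $|\tilde h\circ\pi_j|\le1/2$ on $\{Q_j=0\}\cap\overline{B_j}$ for all $j$.

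Consider the matrix of multiplication by $\tilde h\circ\pi_j$ modulo the Weierstrass polynomial of $Q_j$. It is continuous on the closure of the base of $B_j$, and its eigenvalues have modulus at most $1/2$. Its powers therefore tend uniformly to $0$, and so do the Weierstrass remainders of the powers of $\tilde h\circ\pi_j$. We take for $h$ a high power of $\tilde h$.
\end{proof}

Replacing $P$ by $e^{-i\theta}P$, we assume that $\theta=0$. Put $s=1/k$, and let $V_0$ be the sector $0<|t|<1$, $|\arg t|<s\pi/2+\pi/8$. Let $\mathcal G_j$ be the Banach space of holomorphic maps $G:V_0\to\OO_b(B_j)$ having an expansion $\hat G=\sum G_nt^n$ such that
$$\|G\|_{\mathcal G_j}=\sup_{\nu\ge0,\ t\in V_0}\frac{\|G(t)-\sum_{n<\nu}G_nt^n\|}{\Gamma(1+s\nu)\,|t|^\nu}<\infty .$$
For $G\in\mathcal G_j$, the series $\hat G(Q_j)$ is $Q_j$-$k$-summable in the direction $0$, and each of its Taylor coefficients depends continuously on $G$. For $\hat g\in\hat\OO$, let $\rem\hat g=\sum p_\alpha x'^\alpha$ be its remainder modulo $q_1$, and put $|\hat g|_\rho=\sup_\alpha|p_\alpha|\rho^{|\alpha|}$.

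\begin{lemma}\label{block}
For each small $\rho>0$ there is $\hat g\in\hat\OO$ such that $\rem\hat g$ converges, $|\hat g|_\rho=\infty$, and for each $j$ we have $\hat g\circ\pi_j=\hat G^{(j)}(Q_j)$ with some $G^{(j)}\in\mathcal G_j$.
\end{lemma}

\begin{proof}
Consider $\chi(t)=\int_0^\infty\exp(-\tau-t\tau^s)\,d\tau$. For $|\arg t|\le s\pi/2+\pi/4$, we continue it by integrating along a ray $\arg\tau=\vartheta$ with
$$|\vartheta|\le\vartheta_0:=\max\bigl(0,\tfrac\pi2-\tfrac\pi{8s}\bigr),\qquad|\arg t+s\vartheta|\le\tfrac{3\pi}8 .$$
On this sector $\chi$ is bounded, and it tends uniformly to $0$ as $t\to\infty$. Taylor's formula for $\exp(-t\tau^s)$ gives
$$\Bigl|\chi(t)-\sum_{n<\nu}\frac{\Gamma(1+sn)}{n!}(-t)^n\Bigr|\le\frac{\Gamma(1+s\nu)}{\nu!\,(\cos\vartheta_0)^{1+s\nu}}\,|t|^\nu .$$
So $\chi$ has an $s'$-Gevrey expansion $\hat\chi$ for some $0<s'<s$, and $\hat\chi(0)=1$.

Take $z$ and $h$ from Lemma \ref{peak}, with $\varepsilon\sup|\chi|\le1/4$. Choose $\lambda>0$ so large that $\|h_j^*\|\,|t\chi(\lambda t)|\le1/4$ for all $j$ and all $t$ in the sector with $|t|\le2$. Put
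$$\hat g=\frac1{1-h\,\hat\chi(\lambda P)},\qquad G^{(j)}(t)=\frac1{1-(h_j+th_j^*)\chi(\lambda t)}.$$
The last denominator is within $1/2$ of $1$ in the Banach algebra $\OO_b(B_j)$. Inversion preserves Gevrey asymptotics \cite{Ba}, so $G^{(j)}$ has an $s'$-Gevrey expansion, uniformly on $V_0$. Since $s'<s$, we have $G^{(j)}\in\mathcal G_j$, whatever the constants in this expansion. By construction, $\hat g\circ\pi_j=\hat G^{(j)}(Q_j)$.

As $\hat g\equiv(1-h)^{-1}$ modulo $P$, the remainder $\rem\hat g$ converges. If $|\hat g|_\rho$ were finite, it would belong to $\OO(D'(\rho))[y]$. Then $(1-h)\rem\hat g-1$ would be divisible by the monic polynomial $q_1$ in this ring. This is impossible, because its value at $z$ is $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (3)]
We construct inductively series $\hat f_n$ with convergent remainders, integers $\nu_n$ and multi-indices $\alpha_n$, starting with $\hat f_0=0$, $\nu_0=0$, $\alpha_0=0$.

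Choose a small $\rho_n<1/n$ with $|\hat f_{n-1}|_{\rho_n}<\infty$. Let $\hat g_n$ and $G^{(j,n)}$ be given by Lemma \ref{block} for $\rho_n$. Choose $\nu_n>\max(\nu_{n-1},|\alpha_{n-1}|)$, and then $c_n>0$ such that
$$\|c_n(x_1\circ\pi_j)^{\nu_n}G^{(j,n)}\|_{\mathcal G_j}\le2^{-n}\qquad\text{for all }j.$$
Put $\hat f_n=\hat f_{n-1}+c_nx_1^{\nu_n}\hat g_n$. Since $\rem$ is $\CC[[x']]$-linear, $\rem\hat f_n$ converges and $|\hat f_n|_{\rho_n}=\infty$. Choose $\alpha_n$ such that the coefficient of $x'^{\alpha_n}$ in $\rem\hat f_n$ has norm at least $n\rho_n^{-|\alpha_n|}$.

The $\hat f_n$ converge formally to a series $\hat f$. The later terms do not change the coefficient just selected, so $|\hat f|_{1/n}\geq n$ for all $n$. Thus $\rem\hat f$ diverges. A $P$-asymptotic series is congruent modulo $P$ to a convergent one, so $\hat f$ is not $P$-asymptotic. On the other hand, $\sum_nc_n(x_1\circ\pi_j)^{\nu_n}G^{(j,n)}$ converges in $\mathcal G_j$, and its sum $G$ satisfies $\hat G(Q_j)=\hat f\circ\pi_j$.
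\end{proof}

\section{Examples}

\subsection{First example}
Consider the blow-up with center $x_1=x_2=0$, and the finite set $\mathcal Z\subset\mathbb P^1$ of \cite[Theorems 6.10, 7.10, 7.24]{MS}.

If $d=2$, then $\mathcal Z$ is the set of tangent directions of $\{P=0\}$. Each branch has exactly one tangent. By Corollary \ref{modif}, no point of $\mathcal Z$ can be omitted, or even replaced by finitely many other points. This proves the sharpness suggested in \cite[Remark 7.11]{MS} for every germ in two variables.

If $d=3$ and $P=x_1^n+x_2^n+x_3^n$, then $\mathcal Z$ consists of the $n$ zeros of $x_1^n+x_2^n$. But $P$ is irreducible and does not vanish identically on the center, so the strict transform of $\{P=0\}$ contains the whole fiber $\mathbb P^1$ over the origin. Hence any single point of $\mathbb P^1$ suffices, whatever $n$ is.

\subsection{Second example}
The cusp $P=y^2-x^3$ arises in the normal form problem that motivates \cite{MS}. Applying the blow-up theorem of that paper three times leads to three points of the last exceptional curve: two corners and the point on the strict transform. By Corollary \ref{modif}, the corners can be ignored.

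More generally, let $P=y^p-x^q$ with $p,q$ coprime, and put
$$\pi(u,v)=\bigl(u^p(1-v)^{1/q},\,u^q\bigr).$$
Then $P\circ\pi=u^{pq}v$, and the axis $v=0$ parametrizes the irreducible curve $\{P=0\}$. By Theorem \ref{main}, a series $\hat f\in\CC[[x,y]]$ is $P$-$k$-summable in a direction $\theta$ if and only if $\hat f(u^p(1-v)^{1/q},u^q)$ is $k$-summable in the monomial $u^{pq}v$ in that direction.

\end{document}
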